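\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ur}{\underline{r}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Osm}{\mathcal{O}_{\mathrm{sm}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\avg}{avg}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Gross--Pitaevskii vortices from an explicit ansatz]
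{Gross--Pitaevskii vortex motion from an explicit ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Del Pino, Juneman and Musso proved that every collision-free solution of the
Helmholtz--Kirchhoff system is followed, on a bounded time interval, by an
$n$-vortex solution of the planar Gross--Pitaevskii equation, with errors
$O(\eps^2|\log\eps|^2)$ in the positions and in the profile. Here $\eps$ is the
core size. We give a short proof of this theorem, with slightly better bounds.
The initial datum is explicit, and the remainder is controlled by two energy
estimates. No elliptic or wave problem has to be solved, and the approximation is
not iterated.
\end{abstract}

\maketitle

\section{Introduction}

A complex field on the plane whose modulus is close to one at most points may
still have isolated zeros around which its phase winds. These zeros are called
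\emph{vortices}. They survive small deformations of the field, and in models of
superfluids they move much as particles do. One would like to know their law of
motion, and how accurately the field can be recovered from their positions.

We study these questions for the Gross--Pitaevskii equation
\begin{equation}\label{GP}
 iu_t+\Delta u+\eps^{-2}(1-|u|^2)u=0,\qquad (x,t)\in\R^2\times[0,T],
\end{equation}
the Schr\"odinger flow of the Ginzburg--Landau energy
$\int\frac12|\nabla u|^2+\frac1{4\eps^2}(1-|u|^2)^2$. Neu \cite{Neu} predicted that
for small $\eps$ there are solutions close to a product of rescaled stationary
vortices, whose centres move like point vortices in an ideal fluid. Such solutions
were constructed by del Pino, Juneman and Musso \cite{DJM}. Our purpose is to give
a much shorter proof of their existence theorem. It has three steps.
\begin{enumerate}[label=(\roman*)]
\item We write down an approximate solution in closed form.
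\item A nonlinear energy estimate, which loses no power of $\eps$, controls the
remainder and the positions of the vortices.
\item An energy estimate for the time derivative of the remainder turns this into
pointwise control.
\end{enumerate}

\subsection{Background and statement of the main result}

The equation $\Delta W+(1-|W|^2)W=0$ has a smooth solution $W=w(r)e^{i\theta}$ with
$w(0)=0$, $w'>0$ on $[0,\infty)$, and
\begin{equation}\label{wasym}
 1-w(r)^2=r^{-2}+O(r^{-4})\qquad\text{as }r\to\infty .
\end{equation}
This expansion may be differentiated any number of times; see \cite{CEQ,HH}. The
point vortex, or Helmholtz--Kirchhoff, system with degrees $d_j\in\{1,-1\}$ is
\begin{equation}\label{HK}
 \dot\xi_j=V_j(\xi):=2\sum_{k\neq j}d_k\frac{(\xi_j-\xi_k)^\perp}{|\xi_j-\xi_k|^2},
 \qquad j=1,\dots,n,
\end{equation}
where $(x_1,x_2)^\perp=(-x_2,x_1)$. It was derived from \eqref{GP}, as the law for
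the limit of the vorticity, in \cite{CJ,LX,BJS}, and with rates in
\cite{JS08,JS15}. These works do not give pointwise information in the cores.

Fix $n\ge2$, the degrees $d_j$, a time $T<\infty$, and a solution $\xi^0$ of
\eqref{HK} without collisions on $[0,T]$.

\begin{theorem}\label{main}
For all sufficiently small $\eps>0$, equation \eqref{GP} has a smooth solution
\[
 u_\eps(x,t)=\prod_{d_j=1}W\Big(\frac{x-\xi_j(t)}{\eps}\Big)
 \prod_{d_j=-1}\overline W\Big(\frac{x-\xi_j(t)}{\eps}\Big)+\phi_\eps(x,t),
\]
where the $\xi_j$ are smooth and, for all $t\in[0,T]$ and $x\in\R^2$,
\begin{gather}
 |\xi_j-\xi_j^0|+|\dot\xi_j-\dot\xi_j^0|\le C\eps^2|\log\eps|,\label{m1}\\
 |\phi_\eps|+\eps|\nabla\phi_\eps|\le C\eps^2|\log\eps|^2,\label{m2}\\
 \int_{\R^2}|\nabla\phi_\eps|^2+\sum_{j=1}^n\frac{|\phi_\eps|^2}{\eps^2+|x-\xi_j|^2}\,dx
 \le C\eps^4|\log\eps|^4.\label{m3}
\end{gather}
The constant $C$ does not depend on $\eps$.
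\end{theorem}

This contains \cite[Theorem 1]{DJM}. There the positions are bounded by
$\eps^2|\log\eps|^2$, and \eqref{m3} is stated with $\eps^2|\nabla\phi_\eps|^2$ on
the left and $|\log\eps|^5$ on the right. Theorems 2 and 3 of \cite{DJM} go on to
identify the next terms in the phase and in the motion law through a wave
equation, as predicted in \cite{OS}. We do not recover those refinements.

Besides \eqref{wasym} and textbook Sobolev theory, the proof uses two published
results: the nondegeneracy of the single vortex $W$ \cite{DFK}, and the $L^4$
Strichartz inequality \cite{Str}. Both are stated where they are used.

\subsection{Related literature}
Several ideas below come from earlier work.
\begin{itemize}[leftmargin=*]
\item The closest work is \cite{DJM}; its method is extended to vortex filaments
in \cite{DJMW}. It proves a linear estimate that loses a factor
$\eps^{-4-\kappa T}$, and compensates with an approximation of arbitrarily high
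order, obtained by alternating elliptic and wave problems. We use no result of
that paper, but we borrow from it the algebraic correction of the modulus and,
above all, the quadratic form with momentum and mass terms $A$, $B$, supplemented
by a small $L^2$ term.
\item Locating vortices by the local balance of momentum goes back to
\cite{CJ,LX}. Modulation of parameters is classical \cite{Wei}, and was applied to
magnetic vortices in \cite{GS}. Putting the error term into the energy is a
standard substitute for an integration by parts in time.
\item From Gravejat, Pacherie and Smets \cite{GPS} we take the idea of leaving the
variation of $|u|^2$ unexpanded. Lemma \ref{disc} is a version on discs of
coercivity estimates in \cite{GPS,CP}.
\item Energies of time derivatives were combined with Strichartz estimates by
Planchon, Tzvetkov and Visciglia \cite{PTV} to bound the growth of Sobolev norms.
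Section \ref{pointsec} adapts their argument to a moving frame.
\end{itemize}

\section{Strategy of the proof}

\subsection{The approximate solution}
In the variables $y=x/\eps$ and $s=t/\eps^2$, equation \eqref{GP} becomes
\begin{equation}\label{GP1}
 i\partial_su+\Delta u+(1-|u|^2)u=0,\qquad 0\le s\le T/\eps^2,
\end{equation}
and $z^0(s):=\eps^{-1}\xi^0(\eps^2s)$ solves $dz/ds=V(z)$. Away from the cores, a
solution $\rho e^{i\Theta}$ should obey Bernoulli's law
$\rho^2\approx1-\partial_s\Theta-|\nabla\Theta|^2$. The product of vortices centred
at $z_1,\dots,z_n$ violates this law by a term of size $\eps^2$, which has a closed
form. Correcting the modulus accordingly gives a function $u_z$ whose error $S$ is
of size $\eps^2$ and decays quadratically away from the cores. We make no further
correction.

\subsection{Energy estimates}
An error of size $\eps^2$ cannot simply be integrated over a time $\eps^{-2}$.
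However, $S$ is almost stationary in a frame that moves with the vortices. In that
frame the full nonlinear equation for $\phi=u-u_z$ is the Hamiltonian flow of
\[
 \cE=\tfrac12(H\phi,\phi)+\tfrac14\big\||u|^2-|u_z|^2\big\|^2-(S,\phi)
\]
for a suitable operator $H$. Hence $\cE$ changes only through the slow variation
of its coefficients. The energy controls the translation and phase modes only up
to logarithms, and a logarithm in the Gr\"onwall rate would cost a power of
$\eps$. This loss does not occur, because the terms of critical size involve only
quantities far from the cores, which the energy controls sharply.

For the pointwise bound we differentiate the equation along the moving frame. The
energy of the derivative produces a cubic term. Sobolev's inequality would again
cost a power of $\eps$ here, but Strichartz's inequality costs only logarithms.

\subsection{Outline of the paper and conventions}
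Section \ref{onesec} concerns a single vortex and Section \ref{apprsec} the
function $u_z$. The two energy estimates occupy Sections \ref{ensec} and
\ref{pointsec}, and Theorem \ref{main} is deduced in Section \ref{endsec}.

We write $\ell=|\log\eps|$, and $\DD_R(y)$ for a disc, with $\DD_R=\DD_R(0)$. We set
$\langle a,b\rangle=\Re(a\bar b)$, $(a,b)=\int_{\R^2}\langle a,b\rangle$,
$\|a\|^2=(a,a)$ and $\jj(u)=\Im(\bar u\nabla u)$. Implicit constants depend only on
$\xi^0$, the degrees and $T$, and $\eps$ is always small.

\section{The quadratic form around the degree-one vortex}\label{onesec}

The operator $L\varphi=-\Delta\varphi+(w^2-1)\varphi+2\langle W,\varphi\rangle W$
vanishes on the real span $\mathcal K$ of $\partial_1W$, $\partial_2W$ and $iW$. Its
quadratic form on $\DD_R$ is
\[
 Q_R(\varphi)=\int_{\DD_R}|\nabla\varphi|^2+(w^2-1)|\varphi|^2+2\langle W,\varphi\rangle^2 .
\]

\begin{proposition}[{\cite[Theorem 1.1]{DFK}}]\label{dfk}
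If $\int_{\R^2}|\nabla\varphi|^2+(1-w^2)|\varphi|^2+\langle W,\varphi\rangle^2<\infty$,
then $Q_\infty(\varphi)\ge0$, with equality only for real linear combinations of
$\partial_1W$ and $\partial_2W$.
\end{proposition}

For $\varphi\in H^1(\DD_R)$ we write $e^{-i\theta}\varphi=g=g_1+ig_2$ and
\[
 \|\varphi\|_R^2=\|\varphi\|_{H^1(\DD_2)}^2
 +\int_{1<|y|<R}|\nabla g|^2+g_1^2+|y|^{-3}|g|^2 .
\]
Since $\overline W\varphi=wg$, $w'=O(|y|^{-3})$ and
\[
 e^{-i\theta}L\varphi=-\Delta g-2i|y|^{-2}\partial_\theta g+(|y|^{-2}+w^2-1)g+2w^2g_1,
\]
we have, uniformly in $R\ge2$,
\begin{equation}\label{upper}
 \|\nabla(\overline W\varphi)\|_{L^2(\DD_R)}+\|\langle W,\varphi\rangle\|_{L^2(\DD_R)}
 +\|L\varphi\|_{H^{-1}(\DD_R)}\lesssim\|\varphi\|_R .
\end{equation}

\begin{lemma}\label{disc}
If $R$ is large and $\varphi$ is orthogonal to $\mathcal K$ in $L^2(\DD_1)$, then
$Q_R(\varphi)\gtrsim\|\varphi\|_R^2$, uniformly in $R$.
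\end{lemma}

\begin{proof}
After integration over circles, the density of $Q_R$ for $|y|>1$ becomes
\[
 \big(|\nabla g|^2+4|y|^{-2}g_1\partial_\theta g_2+2w^2g_1^2\big)+O(|y|^{-4})|g|^2 .
\]
For large $|y|$ the bracket is at least $\frac12(|\nabla g|^2+g_1^2)$. Integration
along rays bounds $\int|y|^{-3}|g|^2$ by the other terms of $\|\varphi\|_R^2$. Hence,
for some $\kappa>0$,
\begin{equation}\label{garding}
 Q_R(\varphi)\ge\kappa\|\varphi\|_R^2-C\int_{\DD_R}(1+|y|)^{-4}|\varphi|^2 .
\end{equation}
If the lemma fails, there are $R_k\to\infty$ and $\varphi_k$ orthogonal to
$\mathcal K$ with $\|\varphi_k\|_{R_k}=1$ and $Q_{R_k}(\varphi_k)\le1/k$. A subsequence
converges weakly in $H^1_{\rm loc}$ to some $\varphi$, orthogonal to $\mathcal K$,
with $\|\varphi\|_R\le1$ for all $R$. The region $|y|>R$ contributes at most $C/R$
to the integral in \eqref{garding} for $\varphi_k$, so $\varphi\ne0$. For large $R$
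we also have $Q_R(\varphi_k)\le Q_{R_k}(\varphi_k)+C/R$, and so $Q_R(\varphi)\le C/R$.

Let $g^0$ be the mean of $g$ over circles, and $\varphi'=\varphi-g^0e^{i\theta}$.
Then $Q_R(\varphi)=Q_R(g^0e^{i\theta})+Q_R(\varphi')$. By Wirtinger's inequality,
Proposition \ref{dfk} applies to $\varphi'$. The equation for $w$ and an integration
by parts give
\[
 Q_R(g^0e^{i\theta})\ge\int_{\DD_R}w^2|\nabla(g^0/w)|^2+2w^2(\Re g^0)^2 .
\]
Indeed, the boundary term at $R$ is nonnegative, and the one at the origin tends
to zero along a sequence because $\int_0^1|g^0|^2\,dr/r<\infty$. Letting
$R\to\infty$, we find that $g^0/w$ is an imaginary constant and that
$Q_\infty(\varphi')=0$. Thus $\varphi\in\mathcal K$, a contradiction.
\end{proof}

By conjugation, this section applies equally to $\overline W$, with $-\theta$ in place
of $\theta$.

\section{The approximation and its error}\label{apprsec}

\subsection{Notation}
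Fix $\delta\in(0,\frac12)$ with $|\xi^0_j-\xi^0_k|>6\delta$ for $j\neq k$ and
$|\xi_j^0|<1/(2\delta)$ on $[0,T]$. We consider configurations $z\in\R^{2n}$ with
$|z_j-z_k|>5\delta/\eps$ and $|z_j|<1/(\delta\eps)$. Their coordinates are
$z_\alpha$, where $\alpha=(j,l)$ and $l=1,2$. Let $(r_j,\theta_j)$ be the polar
coordinates of $y_j=y-z_j$, and put
\[
 w_j=w(r_j),\quad W_j=w_je^{id_j\theta_j},\quad
 \ur=\min_{1\le j\le n}r_j,\quad r=1+\ur,\quad m=1+\eps r .
\]
The near zones are $\Omega_j=\{r_j<\delta/\eps\}$. The far zone is
$\Omega_0=\{|y|>2/(\delta\eps)\}$, where we set $y_0=y$.

Choose divergence-free fields $\mathsf X_1,\mathsf X_2\in C_c^\infty(\DD_2;\R^2)$ that
equal the coordinate vectors on $\DD_1$. Treating $y$, $s$ and $z$ as independent
variables, we define
\begin{gather*}
 X_\alpha=\mathsf X_l(\eps y_j/\delta),\qquad A=\sum_\alpha V_\alpha(z)X_\alpha,\qquad
 \partial_V=V(z)\cdot\partial_z,\\
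 \partial^*_\alpha=\partial_{z_\alpha}+X_\alpha\cdot\nabla,\qquad
 D_0=\partial_s+\partial_V+A\cdot\nabla=\partial_s+\sum_\alpha V_\alpha\partial^*_\alpha .
\end{gather*}
In each $\Omega_j$, $0\le j\le n$, the operator $\partial_\alpha^*$ is the derivative in
$z_\alpha$ with $y_j$ held fixed.

For a function $a(y,z)$ that is smooth where $\ur>0$, we write $a=\cO(\omega)$ if
\[
 |\nabla^k(\partial^*)^\nu a|\le C_{k,\nu}\,\omega\,\ur^{-k}\eps^{|\nu|}
 \qquad\text{for all }k,\nu .
\]
We write $a=\Osm(\omega)$ if $a$ is smooth and this holds with $r^{-k}$ in place of
$\ur^{-k}$. Since $V=\cO(\eps)$, the operator $D_0$ gains a factor $\eps^2$ in either
class. Bounds of this kind are checked by noting that $\partial^*_\alpha$ annihilates
functions of $y_j$ in $\Omega_j$, while $r_j\gtrsim1/\eps$ outside $\Omega_j$.

\subsection{Definition of the approximation}
Let
\[
 \Theta=\sum_jd_j\theta_j,\qquad\Theta_j=\Theta-d_j\theta_j,\qquad
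 p=\partial_V\Theta+|\nabla\Theta|^2,\qquad p_j=\partial_V\Theta_j+|\nabla\Theta_j|^2 .
\]

\begin{lemma}\label{pressure}
We have $p=\sum_jr_j^{-2}+q$, where
\[
 q=4\sum_{j<k}d_jd_k\frac{\sin^2(\theta_j-\theta_k)}{|z_j-z_k|^2}.
\]
\end{lemma}

\begin{proof}
The diagonal terms of $|\nabla\Theta|^2$ give $\sum r_j^{-2}$. With
$e=z_j-z_k=y_k-y_j$, the coefficient of $d_jd_k$ in the rest of $p$ is
\[
 2\frac{y_j\cdot y_k}{r_j^2r_k^2}-2\frac{e\cdot y_j}{|e|^2r_j^2}+2\frac{e\cdot y_k}{|e|^2r_k^2}
 =4\,\frac{r_j^2r_k^2-(y_j\cdot y_k)^2}{|e|^2r_j^2r_k^2}.\qedhere
\]
\end{proof}

Our approximation is
\begin{equation}\label{ansatz}
 u_z=e^{-h}\prod_jW_j=\rho e^{i\Theta},\qquad h=\frac q2\prod_jw_j^2,\qquad
 \rho=e^{-h}\prod_jw_j .
\end{equation}
It is smooth, because $w_j\sin(\theta_j-\theta_k)=\Im(W(y_j)e^{-i\theta_k})$ is smooth near
$z_j$. The moving frame is described by
\begin{gather*}
 B=D_0\Theta=\sum_jd_j(A-V_j)\cdot\nabla\theta_j,\qquad D=D_0-iB,\\
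 H=-\Delta+iA\cdot\nabla+B+\rho^2-1 .
\end{gather*}
The $j$th term of $B$ vanishes in $\Omega_j$, and $\sum d_jV_j=0$. Therefore
\begin{equation}\label{AB}
 A=\eps\mathsf A(\eps y,\eps z),\qquad B=\eps^2\mathsf B(\eps y,\eps z),
\end{equation}
where $\mathsf A,\mathsf B$ are smooth and independent of $\eps$, $\mathsf A$ has compact
support, and $\mathsf B$ and its derivatives are $O((1+|x|)^{-2})$ in the first variable
$x$. We also set
\[
 b=2\nabla\Theta-A,\qquad b_j=2\nabla\Theta_j-V_j,\qquad P=p+\rho^2-1,\qquad\mu=D_0\log\rho .
\]
As $\Theta$ is harmonic where $\ur>0$, we have there
\begin{equation}\label{gauge}
 e^{-i\Theta}De^{i\Theta}=D_0,\qquad e^{-i\Theta}He^{i\Theta}=-\Delta-ib\cdot\nabla+P,
\end{equation}
and in particular $Du_z=\mu u_z$. Likewise, throughout $\Omega_j$ for $j\ge1$,
\begin{equation}\label{gaugej}
 e^{-i\Theta_j}De^{i\Theta_j}=D_0,\qquad
 e^{-i\Theta_j}He^{i\Theta_j}=-\Delta-ib_j\cdot\nabla+p_j+\rho^2-1 .
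\end{equation}

From \eqref{wasym} and $|\sin(\theta_j-\theta_k)|=|y_j^\perp\cdot(z_j-z_k)|/(r_jr_k)$ we read off
\begin{equation}\label{basic}
\begin{gathered}
 q=\cO(\eps^2m^{-2}),\quad h=\Osm(\eps^2m^{-2}),\quad\mu=\Osm(\eps^4m^{-2}),\quad b=\cO(1/\ur),\\
 |1-\rho^2|\lesssim r^{-2},\qquad|\nabla\rho|\lesssim r^{-3},\qquad
 |\partial_z\rho^2|\lesssim r^{-3}+\eps r^{-2},\\
 |\nabla u_z|+|\partial_zu_z|\lesssim r^{-1},\qquad|\partial_\alpha^*u_z|\lesssim\eps/m .
\end{gathered}
\end{equation}
The definition of $V_j$ says that $b_j(z_j)=0$. So in $\Omega_j$, for $j\ge1$,
\begin{equation}\label{near}
 b_j=\cO(\eps^2r_j),\quad b_j=\Osm(\eps^2r),\quad p_j=\Osm(\eps^2),\quad
 \rho/w_j=1+\Osm(\eps^2).
\end{equation}
By Lemma \ref{pressure}, $P=\sum_jP_j+P'$, where
\[
 P_j=r_j^{-2}+w_j^2-1=\Delta w_j/w_j=\cO\big(r_j^{-2}(1+r_j)^{-2}\big).
\]
With $\Pi=\prod w_j^2$ we have $\rho^2=\Pi e^{-q\Pi}$, and hence
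\begin{equation}\label{Pprime}
 P'=q(1-\Pi^2)+\Big(\Pi-1-\sum_j(w_j^2-1)\Big)+\cO(\eps^4m^{-4})=\cO(\eps^2r^{-2}).
\end{equation}

\begin{lemma}\label{comm}
Let $\Sigma=\nabla A+\nabla A^{T}$. Then
\begin{align}
 [D,H]&=\dv(\Sigma\nabla)+i(\partial_VA-2\nabla B)\cdot\nabla-i\Delta B+\partial_VB+2\mu\rho^2,\label{c1}\\
 e^{-i\Theta}[D,H]e^{i\Theta}&=\dv(\Sigma\nabla)-iY\cdot\nabla+D_0P\qquad\text{where }\ur>0.\label{c2}
\end{align}
Here $\Sigma=O(\eps^2)$ is supported in $\cA:=\{\delta/\eps\le\ur\le2\delta/\eps\}$, the field
$Y$ is divergence-free, $|Y|\lesssim\eps^4\ur\,m^{-2}$, and $|D_0P|\lesssim\eps^4r^{-2}$.
\end{lemma}

\begin{proof}
Since $\dv A=0$, we have $[A\cdot\nabla,-\Delta]=\dv(\Sigma\nabla)$. This gives \eqref{c1}.
With \eqref{gauge} it gives \eqref{c2}, where $Y=D_0b-b\cdot\nabla A$. This field is the sum
of $\partial_Vb$ and the Lie bracket of $A$ and $b$, so it is divergence-free. In
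$\Omega_j$, $j\ge1$, we have $Y=D_0b_j=O(\eps^4r_j)$, and elsewhere $Y=O(\eps^2/r)$. The
last bound follows from \eqref{Pprime}, since $D_0P_j$ vanishes in $\Omega_j$ and is
$O(\eps^2r_j^{-4})$ outside it.
\end{proof}

\subsection{The error}
The error of $u_z$, when $z$ moves according to \eqref{HK}, is
\[
 S=i\partial_Vu_z+\Delta u_z+(1-\rho^2)u_z=i\mu u_z-Hu_z .
\]

\begin{proposition}\label{error}
Let $\sigma=S/u_z$ and $\omega=\eps^3\ur^{-1}m^{-2}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Outside $\Omega_0\cup\dots\cup\Omega_n$ we have $\sigma=\cO(\omega)$. In $\Omega_j$, for
$0\le j\le n$, we have $\sigma=\sigma_j+\cO(\omega)$, where $\sigma_j=\cO(\eps^2r^{-2})$ is even in
$y_j$ and $\Im\sigma_j$ has mean zero on the circles $|y_j|=\mathrm{const}$.
\item $|S|+|\nabla S|\lesssim\eps^2r^{-2}$ and $|DS|+|\nabla DS|\lesssim\eps^4r^{-2}$.
\item $|(S,X_\alpha\cdot\nabla u_z)|+|(S,\partial_{z_\alpha}u_z)|\lesssim\eps^3\ell$.
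\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\lambda_j=\log w_j$, so that $\nabla\lambda_j=\cO(r_j^{-1}(1+r_j)^{-2})$. By \eqref{gauge},
\begin{align*}
 \Re\sigma&=\frac{\Delta\rho}{\rho}-P=\sum_{j\ne k}\nabla\lambda_j\cdot\nabla\lambda_k
 -2\sum_j\nabla\lambda_j\cdot\nabla h+|\nabla h|^2-\Delta h-P',\\
 \Im\sigma&=\mu+b\cdot\nabla\log\rho=\sum_jb_j\cdot\nabla\lambda_j-D_0h-b\cdot\nabla h .
\end{align*}
Outside the near zones, $\omega$ is comparable to $\eps r^{-3}$. There $q,h=\cO(r^{-2})$ and
$P'=\cO(r^{-4})$, so $\sigma=-iD_0h+\cO(\omega)$. The term $D_0h$ is also $\cO(\omega)$ outside
$\Omega_0$. In $\Omega_0$ we have $h=h_0+\cO(\eps^{-1}r^{-3})$, where
\[
 h_0=\frac2{|y|^4}\sum_{j<k}d_jd_k\frac{(y^\perp\cdot(z_j-z_k))^2}{|z_j-z_k|^2}.
\]
The circular mean of $h_0$ is $|y|^{-2}\sum_{j<k}d_jd_k$, which does not depend on $z$. So
we may take $\sigma_0=-i\partial_Vh_0$.

In $\Omega_j$, $j\ge1$, the weight $\omega$ is comparable to $\eps^3/r_j$. Let $q_j$ be obtained
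from $q$ by freezing each $\theta_k$, $k\ne j$, at $y=z_j$. It is a $\pi$-periodic function
of $\theta_j$. Taylor's formula at $z_j$ gives $q=q_j+\cO(\eps^3r_j)$, and
\begin{align*}
 h&=h_j+\cO(\eps^3r_j),& h_j&:=\tfrac12w_j^2q_j=\cO(\eps^2r_j^2r^{-2}),\\
 b_j&=\mathsf M_jy_j+\cO(\eps^3r_j^2),&\mathsf M_j&:=2\nabla^2\Theta_j(z_j),\\
 P'&=P_j'+\cO(\omega),&P'_j&:=(1-w_j^4)q_j+(w_j^2-1)\sum_{k\ne j}\big(w(|z_j-z_k|)^2-1\big).
\end{align*}
Moreover $b=2d_j\nabla\theta_j+b_j$ and $D_0h=\cO(\eps^4)$, while $\nabla\lambda_k=\cO(\eps^3)$ and
$b_k=\cO(1/r_j)$ for $k\ne j$. Hence $\sigma=\sigma_j+\cO(\omega)$ with
\[
 \sigma_j=-2\nabla\lambda_j\cdot\nabla h_j-\Delta h_j-P_j'
 +i\big(\mathsf M_jy_j\cdot\nabla\lambda_j-2d_jr_j^{-2}\partial_{\theta_j}h_j\big).
\]
Each term is even and $\cO(\eps^2r^{-2})$. The imaginary part has circular mean zero
because $\mathsf M_j$ is traceless.

(b) We have $DS=u_z(D_0\sigma+\mu\sigma)$, so for $\ur\ge1$ the claim follows from (a). For
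$r_j\le1$, put $g=W_j\rho/w_j$. By \eqref{gaugej},
\[
 e^{-i\Theta_j}S=i\mu g+\Delta g+ib_j\cdot\nabla g-(p_j+|g|^2-1)g .
\]
This is $\Osm(\eps^2)$ by \eqref{near} and the equation for $W_j$, and the claim follows.

(c) Let $\alpha=(j,l)$. In $\Omega_j$ we have $\partial_lu_z/u_z=\partial_lW_j/W_j+O(\eps)$, so that
\[
 \langle S,\partial_lu_z\rangle=w_j^2\langle\sigma_j,\partial_lW_j/W_j\rangle+O(\eps^3r^{-2}).
\]
The first term is odd in $y_j$, and the second has integral $O(\eps^3\ell)$. Outside
$\Omega_j$, $\langle S,X_\alpha\cdot\nabla u_z\rangle=O(\eps^2r_j^{-3})$ has integral $O(\eps^3)$. Finally
$\partial_{z_\alpha}=\partial_\alpha^*-X_\alpha\cdot\nabla$, and
$|(S,\partial^*_\alpha u_z)|\lesssim\eps^3\int r^{-2}m^{-1}\lesssim\eps^3\ell$.
\end{proof}

\section{The energy estimate for the remainder}\label{ensec}

\subsection{Setting and statement}
Let $u$ solve \eqref{GP1} with $u(0)=u_{z^0(0)}$. The function $\phi^0=u-u_{z^0(s)}$ solves
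a Schr\"odinger equation with a polynomial nonlinearity, whose coefficients are
bounded with all their derivatives, and with a source $S$ that lies in every $H^k$.
By the usual contraction argument and tame product estimates, $\phi^0$ is a smooth
function of $s$ with values in every $H^k$, for as long as $\|u\|_{L^\infty}$ stays bounded.

For $|z-z^0(s)|\le1$ we define
\[
 \phi=u-u_z,\qquad\eta=|u|^2-\rho^2,\qquad f=f_1+if_2=e^{-i\Theta}\phi,\qquad\zeta=\bar u_z\phi=\rho f .
\]
Then $2\rho f_1=\eta-|\phi|^2$. Equation \eqref{GP1} reads $iDu=Hu+\eta u$, so
\begin{equation}\label{eqphi}
 iD\phi=H\phi+\eta u-S .
\end{equation}
We have $|\phi-\phi^0|\lesssim|z-z^0|/r$. Thus $\phi$ need not be in $L^2$, but $\nabla\phi$,
$\phi/(1+|y|)$, $\eta$ and $D\phi$ lie in every $H^k$. This justifies the integrations by parts
below, where $(H\phi,\phi)$ always means the associated quadratic form.

Let $R=\eps^{-1/4}$, $\cB_j=\DD_R(z_j)$ and $\cU=\{\ur>R\}$. In $\cB_j$ we decompose
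\begin{equation}\label{decomp}
 \phi_j:=e^{-i\Theta_j}\phi=\phi_j^\perp+Z_j,\qquad Z_j=c_j\cdot\nabla W_j+i\gamma_jW_j,
\end{equation}
where $c_j\in\R^2$, $\gamma_j\in\R$, and $\phi_j^\perp$ is orthogonal to $\nabla W_j$ and $iW_j$ in
$L^2(\DD_1(z_j))$. The notation of Section \ref{onesec} is used with $W_j$ in place of $W$. The
quantity we propagate is
\begin{gather*}
 \cN^2=\int_{\cU}\big(|\nabla f|^2+\eta^2\big)+\sum_j\|\phi_j^\perp\|_R^2+M^2,\\
 M^2=\eps^4\ell^{-1}\|\phi^0\|^2+\eps^2|z-z^0|^2 .
\end{gather*}
The position $z$ is fixed by matching the local momenta of $u$ and $u_z$. Let
\[
 \Phi_\alpha(s,z)=\int X_\alpha\cdot\big(\jj(u)-\jj(u_z)\big).
\]
We call the pair $(s,z)$ \emph{admissible} if
\begin{equation}\label{adm}
 \Phi(s,z)=0\qquad\text{and}\qquad\cN+\|\phi\|_{L^\infty}\le\eps^{3/2}.
\end{equation}
An \emph{admissible path} is a smooth path $z(s)$, $0\le s\le s_1\le T/\eps^2$, with
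$z(0)=z^0(0)$ and all pairs $(s,z(s))$ admissible. Along it we write
\[
 \frac{dz}{ds}=V(z)+\beta,\qquad\text{so that}\qquad
 \frac d{ds}=\partial_s+\partial_V+\beta\cdot\partial_z .
\]

\begin{proposition}\label{energy}
Along an admissible path, $\cN\lesssim\eps^2\ell$ and $|\beta|\lesssim\eps^3\ell$.
\end{proposition}

The four lemmas that follow concern a fixed admissible pair.

\subsection{Coercivity}
We use two cruder quantities,
\[
 \|\phi\|_*=\|\nabla\phi\|+\|\phi/r\|+\|\eta\|,\qquad K=\sup_{y_*\in\R^2}\|\phi\|_{L^2(\DD_1(y_*))}.
\]
Clearly $|c_j|+|\gamma_j|\lesssim\|\phi\|_*$ and $\|\phi_j\|_{H^1(\cB_j)}\lesssim R\|\phi\|_*$. By \eqref{near}
and \eqref{adm},
\begin{equation}\label{etaj}
 \eta=2\langle W_j,\phi_j\rangle+O(\eps^{3/2}|\phi|)\qquad\text{in }\cB_j .
\end{equation}
Comparing $\phi$ with $\phi^0$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{tail}
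 \int_{|y|>\eps^{-2}}\frac{|\phi|}{r^2}+\Big\|\frac\phi r\Big\|_{L^2(|y|>\eps^{-2})}
 +\sup_{y_*}\avg_{\DD_{\eps^{-2}}(y_*)}|\phi|\lesssim\sqrt\ell\,M,
\end{equation}
where $\avg$ denotes the mean value. Covering $\DD_{\eps^{-2}}$ by unit discs then gives
\begin{equation}\label{hardy}
 \|\phi/r\|\lesssim\sqrt\ell\,(K+M),\qquad\int r^{-2}|\phi|\lesssim\ell\,(K+M).
\end{equation}

\begin{lemma}\label{size}
We have $\|\phi\|_*\lesssim\ell\cN$ and
\[
 K+\|\nabla\zeta\|+\|\eta\|\lesssim\sqrt\ell\,\cN,\qquad
 \|\nabla f\|_{L^2(\ur>R/2)}+\|\eta\|_{L^2(\ur>R/2)}\lesssim\cN .
\]
\end{lemma}

\begin{proof}
It suffices to prove these bounds with $\cN'=\cN+R^{-1}\|\phi\|_*$ in place of $\cN$, since the
first of them then gives $\cN'\le2\cN$.

\smallskip
\textbf{Step 1: Translations.} For $\alpha=(j,l)$, the condition $\Phi_\alpha=0$ reads
\[
 2(iX_\alpha\cdot\nabla u_z,\phi)=\int X_\alpha\cdot\jj(\phi)=O(\eps^{1/2}\|\phi\|_*).
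\]
Outside $\cB_j$, the integrand on the left is supported where $R<\ur\lesssim1/\eps$ and equals
\[
 X_\alpha\cdot(f_2\nabla\rho-\rho f_1\nabla\Theta)=O\big(r^{-3}|\phi|+r^{-1}|\eta|+r^{-1}|\phi|^2\big).
\]
Its integral is $O(\sqrt\ell\,\cN')$. In $\cB_j$ we have $\nabla u_z=e^{i\Theta_j}\nabla W_j+O(\eps)$, and the
last term contributes $O(\eps R^2\|\phi\|_*)$. Hence
\[
 \int_{\cB_j}\langle i\partial_lW_j,\phi_j\rangle=O(\sqrt\ell\,\cN'),\qquad l=1,2 .
\]
Insert \eqref{decomp}. The term with $\gamma_j$ is odd and integrates to zero. The term with
$\phi_j^\perp$ is $O(\sqrt\ell\,\|\phi_j^\perp\|_R)$, because $ie^{-id_j\theta_j}\partial_lW_j$ has real part
$O(r^{-1})$ and imaginary part $O(r^{-3})$. Finally,
\begin{equation}\label{jac}
 \int_{\cB_j}\langle i\partial_1W_j,\partial_2W_j\rangle=\int_{\cB_j}\det\nabla W_j=\pi d_jw(R)^2 .
\end{equation}
Therefore $|c_j|\lesssim\sqrt\ell\,\cN'$.

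\smallskip
\textbf{Step 2: Phases.} Let $\tilde\zeta=\zeta+i\sum_k\gamma_k(1-w_k^2)$. By \eqref{near}, in $\cB_j$ we have
\begin{equation}\label{zt}
 \tilde\zeta=i\gamma_j+\overline W_j\phi_j^\perp+c_j\cdot\overline W_j\nabla W_j
\end{equation}
up to an error of size $O(\eps^2R\|\phi\|_*)$ in $H^1(\cB_j)$. In $\cU$ we have
$|\nabla\tilde\zeta|\lesssim|\nabla f|+r^{-3}(|\phi|+\|\phi\|_*)$. With \eqref{upper} and Step 1, this shows that
\[
 |\nabla\tilde\zeta|\le G+C\sqrt\ell\,\cN'r^{-2}\quad\text{on }\R^2,\qquad\text{where }\|G\|\lesssim\cN' .
\]
Poincar\'e's inequality on dyadic discs gives, for every $y_*$,
\[
 \Big|\avg_{\DD_1(y_*)}\tilde\zeta-\avg_{\DD_{\eps^{-2}}(y_*)}\tilde\zeta\Big|
 \lesssim\int_{\DD_{\eps^{-2}}(y_*)}\frac{|\nabla\tilde\zeta|}{1+|y-y_*|}\lesssim\sqrt\ell\,\cN' .
\]
The second mean is $O(\sqrt\ell\,\cN')$ by \eqref{tail}. So
$\|\tilde\zeta\|_{L^2(\DD_1(y_*))}\lesssim\sqrt\ell\,\cN'$. Taking $y_*=z_j$ in this bound and using
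\eqref{zt}, we get $|\gamma_j|\lesssim\sqrt\ell\,\cN'$.

\smallskip
\textbf{Step 3: Conclusion.} Steps 1 and 2 bound $\|\nabla\zeta\|$,
$\|\zeta\|_{L^2(\DD_1(y_*))}$ and $\|\phi\|_{H^1(\DD_1(z_j))}$ by $C\sqrt\ell\,\cN'$. Where $\ur\ge1$ we
have $|\phi|\lesssim|\zeta|$ and $|\nabla\phi|\lesssim|\nabla\zeta|+|\phi|/r$. Hence $K\lesssim\sqrt\ell\,\cN'$, and
\eqref{hardy} gives $\|\phi/r\|+\|\nabla\phi\|\lesssim\ell\cN'$. By \eqref{etaj} and \eqref{upper},
$\|\eta-c_j\cdot\nabla w_j^2\|_{L^2(\cB_j)}\lesssim\cN'$, which gives both bounds on $\eta$. Lastly,
for $R/2<r_j<R$ the term $Z_j$ contributes $O(R^{-2}\|\phi\|_*)$ to $\nabla f$, which is $O(\cN')$ in
$L^2$.
\end{proof}

We now define
\[
 \cE_0=\tfrac12(H\phi,\phi)+\tfrac14\|\eta\|^2,\qquad\cE=\cE_0-(S,\phi).
\]

\begin{lemma}\label{coer}
We have $\cN^2\lesssim\cE_0+M^2$ and $\|H\phi+\eta u\|_{H^{-1}}\lesssim\cN$.
\end{lemma}

\begin{proof}
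In this proof $\approx$ means equality up to $O(R^{-1}\|\phi\|_*^2)$, which is $o(\cN^2)$ by Lemma
\ref{size}. We have $2\cE_0=\int e$, where
\[
 e=|\nabla\phi|^2-A\cdot\jj(\phi)+(B+\rho^2-1)|\phi|^2+\tfrac12\eta^2 .
\]
We use the trace inequality $\int_{\partial\cB_j}|\phi|^2\lesssim R\|\phi\|_*^2$.

In $\cB_j$,
\[
 e=|\nabla\phi_j|^2+b_j\cdot\jj(\phi_j)+(p_j+\rho^2-1)|\phi_j|^2+\tfrac12\eta^2,
\]
so $\int_{\cB_j}e\approx Q_R(\phi_j)$ by \eqref{near} and \eqref{etaj}. Since $LZ_j=0$ and the normal
derivative $\partial_\nu Z_j$ is $O(R^{-2}\|\phi\|_*)$ on $\partial\cB_j$,
\[
 Q_R(\phi_j)-Q_R(\phi_j^\perp)=\int_{\partial\cB_j}\langle\partial_\nu Z_j,2\phi_j-Z_j\rangle\approx0 .
\]
In $\cU$,
\[
 e=|\nabla f|^2+\tfrac12\eta^2+P|f|^2+2f_1b\cdot\nabla f_2-b\cdot\nabla(f_1f_2).
\]
The last three terms have integrals $\approx0$. For the first, $|P|\lesssim R^{-2}r^{-2}$. For
the second, $|f_1b|\lesssim(|\eta|+|\phi|^2)/r$. For the third, $\dv b=0$, and
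$b\cdot\nu=b_j\cdot\nu=O(\eps^2R)$ on $\partial\cB_j$. Thus
\[
 2\cE_0\approx\int_\cU\big(|\nabla f|^2+\tfrac12\eta^2\big)+\sum_jQ_R(\phi_j^\perp),
\]
and the first claim follows from Lemma \ref{disc}.

By a partition of unity, it suffices to prove the second claim in $\{\ur>R/2\}$ and in
each $\cB_j$. In the former region,
\[
 e^{-i\Theta}(H\phi+\eta u)=-\Delta f-ib\cdot\nabla f+Pf+\eta e^{-i\Theta}u,
\]
and Lemma \ref{size} bounds each term. In $\cB_j$, by \eqref{gaugej} and \eqref{etaj},
\[
 e^{-i\Theta_j}(H\phi+\eta u)=L\phi_j^\perp+O\big(\eps^2R|\nabla\phi_j|+\eps^{3/2}|\phi|\big),
\]
and we apply \eqref{upper}.
\end{proof}

\begin{lemma}\label{linear}
We have $|(S,\phi)|+\eps^{-2}|(DS,\phi)|\lesssim\eps^2\ell\cN$.
\end{lemma}

\begin{proof}
By Proposition \ref{error}(b) and \eqref{tail}, the regions $\ur<1$ and $|y|>\eps^{-2}$
contribute $O(\eps^2(K+\sqrt\ell M))$. In the remaining region we write
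$\langle S,\phi\rangle=\langle\sigma,\zeta\rangle$ and use Proposition \ref{error}(a). The terms $\cO(\omega)$
contribute at most $CK\int\eps^3r^{-1}m^{-2}\lesssim\eps^2K$. The real parts of the $\sigma_j$ contribute
at most
\[
 C\eps^2\int r^{-2}(|\eta|+|\phi|^2)\lesssim\eps^2\big(\|\eta\|+\|\phi\|_*^2\big).
\]
The imaginary parts have circular mean zero. By Poincar\'e's inequality on circles they
contribute at most
\[
 C\eps^2\int_{|y|<\eps^{-2}}r^{-1}|\nabla\zeta|\lesssim\eps^2\sqrt\ell\,\|\nabla\zeta\| .
\]
Lemma \ref{size} now gives the bound for $S$. For $DS$, note that
$\eps^{-2}DS/u_z=\eps^{-2}(D_0\sigma+\mu\sigma)$ has a decomposition of the same kind, with
$\eps^{-2}D_0\sigma_j$ in place of $\sigma_j$. The circular means still vanish, because $D_0$ acts in
$\Omega_j$ with $y_j$ held fixed.
\end{proof}

\subsection{Motion of the centres}

\begin{lemma}\label{modul}
The matrix $\partial_z\Phi$ has a uniformly bounded inverse, and
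\[
 |(\partial_s+\partial_V)\Phi|+|\partial_z\cE|\lesssim\eps\cN+\eps^3\ell .
\]
\end{lemma}

\begin{proof}
The derivatives of $X_\alpha$ are supported in $\cA$. There we write $u=e^{i\Theta}(\rho+f)$ and find
\begin{gather*}
 |\jj(u)-\jj(u_z)|\lesssim|\nabla f|+\eps|\eta|+\eps^3|\phi|,\\
 |\tau_{kl}|\lesssim|\nabla f|^2+\eps\big(|\nabla f|+\eps|\eta|+\eps^3|\phi|\big),
\end{gather*}
where $\tau_{kl}=\langle\partial_ku,\partial_lu\rangle-\langle\partial_ku_z,\partial_lu_z\rangle$. Since $\cA\subset\cU$ has area
$O(\eps^{-2})$,
\begin{equation}\label{annulus}
 \|\jj(u)-\jj(u_z)\|_{L^1(\cA)}\lesssim\eps^{-1}\cN,\qquad\|\tau\|_{L^1(\cA)}\lesssim\cN .
\end{equation}

As $\int X_\alpha\cdot\jj(u)=-(iX_\alpha\cdot\nabla u,u)$ and $\partial_zX_\alpha=O(\eps)$, we get
\[
 \partial_{z_{\alpha'}}\Phi_\alpha=2(iX_\alpha\cdot\nabla u_z,\partial_{z_{\alpha'}}u_z)+O(\cN).
\]
Let $\alpha=(j,l)$ and $\alpha'=(j',l')$. The integrand of this inner product equals
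$\frac12X_\alpha\cdot(\partial_{z_{\alpha'}}\Theta\,\nabla\rho^2-\partial_{z_{\alpha'}}\rho^2\,\nabla\Theta)$, which is $O(r^{-3})$. As
$\eps\to0$, it converges to $-\delta_{jj'}\langle i\partial_lW_j,\partial_{l'}W_j\rangle$, uniformly in $z$ and for
bounded $y_j$. By \eqref{jac}, $\partial_z\Phi$ is close to a fixed invertible matrix.

Next we pair the equations for $u$ and $u_z$ with $X_\alpha\cdot\nabla u$ and $X_\alpha\cdot\nabla u_z$. Since
$\dv X_\alpha=0$, the potential terms drop out, and
\[
 (\partial_s+\partial_V)\Phi_\alpha=\int\partial_VX_\alpha\cdot\big(\jj(u)-\jj(u_z)\big)
 +2\sum_{k,l}\int\partial_k(X_\alpha)_l\,\tau_{kl}-2(S,X_\alpha\cdot\nabla u_z).
\]
This is $O(\eps\cN+\eps^3\ell)$ by \eqref{annulus} and Proposition \ref{error}(c).

Finally we differentiate $\cE$ in $z$, using $\partial_z\phi=-\partial_zu_z$, $\partial_z\eta=-\partial_z\rho^2$ and
\[
 \partial_zS=i\partial_z(\mu u_z)-H\partial_zu_z-(i\partial_zA\cdot\nabla+\partial_zB+\partial_z\rho^2)u_z .
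\]
The terms containing $H\partial_zu_z$ cancel, as do those containing $\partial_z\rho^2$. What remains is
\[
 \partial_z\cE=-\frac12\int\partial_zA\cdot\big(\jj(u)-\jj(u_z)\big)+\frac12\int\eta\,\partial_zB
 +(S,\partial_zu_z)-(i\partial_z(\mu u_z),\phi).
\]
In $\partial_zA=\sum(\partial_zV_\alpha X_\alpha+V_\alpha\partial_zX_\alpha)$, the first terms contribute nothing
because $\Phi=0$. The second terms contribute $O(\eps\cN)$ by \eqref{annulus}. For the rest we use
$\|\partial_zB\|\lesssim\eps^2$, Proposition \ref{error}(c), and $|\partial_z(\mu u_z)|\lesssim\eps^3r^{-2}$ together
with \eqref{hardy} and Lemma \ref{size}.
\end{proof}

\subsection{Proof of the energy estimate}

\begin{proof}[Proof of Proposition \ref{energy}]
Differentiating $\Phi(s,z(s))=0$ and using Lemma \ref{modul}, we get
\begin{equation}\label{beta}
 |\beta|\lesssim\eps\cN+\eps^3\ell,\qquad|\beta\cdot\partial_z\cE|\lesssim\eps^2(\cN^2+\eps^4\ell^2).
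\end{equation}
The operator $A\cdot\nabla-iB$ is skew-adjoint, so $\partial_s+\partial_V$ may be replaced by $D$ inside
inner products. Also
\begin{equation}\label{Deta}
 D_0\eta=2\langle u,D\phi\rangle+2\mu\langle u_z,\phi\rangle .
\end{equation}
The terms of $(\partial_s+\partial_V)\cE$ that contain $D\phi$ add up to $(H\phi+\eta u-S,D\phi)$, which
vanishes by \eqref{eqphi}. We are left with the exact identity
\begin{equation}\label{identity}
 (\partial_s+\partial_V)\cE=\tfrac12([D,H]\phi,\phi)+\int\mu\eta\langle u_z,\phi\rangle-(DS,\phi).
\end{equation}
The last term is $O(\eps^4\ell\cN)$ by Lemma \ref{linear}. The middle term is $O(\eps^3\|\phi\|_*^2)$,
since $|\mu|\lesssim\eps^3/r$. By \eqref{c2}, and because $Y$ is divergence-free and vanishes at the
points $z_j$,
\[
 ([D,H]\phi,\phi)=\int-\sum_{k,l}\Sigma_{kl}\langle\partial_kf,\partial_lf\rangle+2f_1Y\cdot\nabla f_2+|f|^2D_0P .
\]
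The first term is $O(\eps^2\cN^2)$, as it is supported in $\cA\subset\cU$. The other two are
$O(\eps^3\|\phi\|_*^2)$. To see this for the second, use $|Y||\nabla f|\lesssim\eps^4(|\nabla\phi|+|\phi|)$ where
$\ur<1$. Elsewhere use $|f_1|\lesssim|\eta|+\eps^{3/2}|\phi|$ and $|Y|\lesssim\min(\eps^3,\eps^2/r)$. Since
$\eps^3\|\phi\|_*^2\lesssim\eps^3\ell^2\cN^2$, we conclude that
\begin{equation}\label{dE}
 \frac{d\cE}{ds}\lesssim\eps^2(\cN^2+\eps^4\ell^2).
\end{equation}

The same bound holds for $dM^2/ds$. Indeed,
$|\frac d{ds}(z-z^0)|\lesssim\eps^2|z-z^0|+|\beta|$, which with \eqref{beta} handles the second term of
$M^2$. For the first, take \eqref{eqphi} at $z=z^0$ and pair it with $i\phi^0$. By \eqref{basic}, the
values of $\eta$ at $z^0$ and at $z$ differ by $O(|z-z^0|(r^{-3}+\eps r^{-2}))$. Therefore
\[
 \frac d{ds}\|\phi^0\|^2\lesssim\big(\|\eta\|+\eps|z-z^0|+\eps^2\big)\|\phi^0\|+|z-z^0|\big(K+|z-z^0|\big)
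 \lesssim\eps^{-2}\ell\,(\cN^2+\eps^4).
\]

At $s=0$ we have $\cE=M=0$. Lemmas \ref{coer} and \ref{linear} give
$\cN^2\le C(\cE+M^2)+C\eps^4\ell^2$. Since $s\le T/\eps^2$, it follows that
\[
 \cN(s)^2\lesssim\eps^4\ell^2+\eps^2\int_0^s\cN^2 .
\]
Gr\"onwall's inequality and \eqref{beta} complete the proof.
\end{proof}

\section{The pointwise estimate for the remainder}\label{pointsec}

\begin{proposition}\label{point}
Along an admissible path, $\|\phi\|_{L^\infty}+\|\nabla\phi\|_{L^\infty}\lesssim\eps^2\ell^2$.
\end{proposition}

\begin{proof}
Let $v(s)$ be $D\phi$ evaluated at $z=z(s)$. By \eqref{eqphi},
\begin{equation}\label{vdef}
 iv=H\phi+\eta u-S=-\Delta u+(|u|^2-1)u+(iA\cdot\nabla+B)u-i\mu u_z .
\end{equation}
Proposition \ref{energy} and Lemmas \ref{size} and \ref{coer} give
\begin{equation}\label{low}
 \|v\|_{H^{-1}}\lesssim\eps^2\ell,\qquad K+\|\phi\|_*\lesssim\eps^2\ell^2 .
\end{equation}
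We shall show that $\Lambda(s):=\eps^2\ell^3+\sup_{[0,s]}\|v\|_{H^1}$ is $O(\eps^2\ell^3)$. By interpolation,
$\|v\|^2\lesssim\eps^2\ell\Lambda$.

\smallskip
\textbf{Step 1: The equation for $v$.} We can write \eqref{vdef} as
\begin{equation}\label{ell}
 -\Delta\phi=iv+S-\eta u-iA\cdot\nabla\phi-(B+\rho^2-1)\phi .
\end{equation}
The terms $\eta u$ and $(B+\rho^2-1)\phi$ are $O(\|\phi\|_*)$ in $H^1$, and $A=O(\eps)$. Hence
\begin{equation}\label{ell2}
 \|\nabla\phi\|_{H^{k+1}}\lesssim\|v\|_{H^k}+\eps^2\ell^2,\qquad k=0,1 .
\end{equation}
Let $\tilde D=D+\beta\cdot\partial_z=\frac d{ds}+A\cdot\nabla-iB$. Apply $D$ to the first expression in
\eqref{vdef}, using \eqref{Deta} and $Du=v+\mu u_z$, and apply $\beta\cdot\partial_z$ to the second. This
gives
\begin{equation}\label{eqv}
 i\tilde Dv=\cL v+F,\qquad\cL v:=(H-\rho^2+|u|^2)v+2\langle u,v\rangle u,
\end{equation}
where
\begin{align*}
 F={}&[D,H]\phi+\mu\big(2\langle u_z,\phi\rangle u+\eta u_z\big)-DS\\
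 &+\beta\cdot\big((i\partial_zA\cdot\nabla+\partial_zB)u-i\partial_z(\mu u_z)\big).
\end{align*}
By \eqref{AB} and \eqref{c1}, the coefficients of $[D,H]$ and their derivatives are $O(\eps^2)$,
and those of order zero are $O(\eps^3/r)$. So the first two terms of $F$ are
$O(\eps^2\|\nabla\phi\|_{H^{k+1}}+\eps^3\|\phi\|_*)$ in $H^k$. The third is $O(\eps^4)$, and the factor multiplying
$\beta$ is $O(\eps^2(\sqrt\ell+\|\nabla\phi\|_{H^k}))$. With \eqref{ell2} we obtain
\begin{equation}\label{F}
 \|F\|_{H^k}\lesssim\eps^2\big(\|v\|_{H^k}+\eps^2\ell^2\big),\qquad k=0,1 .
\end{equation}

\textbf{Step 2: The energy of $v$.} Let $\cE_1=\frac12(\cL v,v)$. As $u$ is bounded,
$\|v\|_{H^1}^2\le C\cE_1+C\|v\|^2$. Also $v(0)=iS$, so $|\cE_1(0)|\lesssim\eps^4$. By \eqref{eqv},
\[
 \frac{d\cE_1}{ds}=(\cL v,-iF)+\tfrac12([\tilde D,H-\rho^2]v,v)
 +\int\langle u,Du\rangle|v|^2+2\langle u,v\rangle\langle Du,v\rangle .
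\]
The first two terms are $O(\eps^2\Lambda^2)$, by \eqref{F}, \eqref{c1} and \eqref{AB}. Since
$Du=v+O(\eps^4)$,
\begin{equation}\label{dE1}
 \frac{d\cE_1}{ds}\lesssim\eps^2\Lambda^2+\|v\|_{L^3}^3 .
\end{equation}

\textbf{Step 3: The cubic term.} Strichartz's inequality \cite{Str} states that
$\|e^{is\Delta}g\|_{L^4(\R\times\R^2)}\lesssim\|g\|$. The terms $A$ and $B$ cancel from \eqref{eqv}, which reads
\[
 i\frac{dv}{ds}+\Delta v=(|u|^2-1)v+2\langle u,v\rangle u+F .
\]
Let $I\subset[0,s]$ be an interval of length at most one. By Duhamel's formula and \eqref{F},
\[
 \|v\|_{L^4(I\times\R^2)}\lesssim\sup_I\big(\|v\|+\|F\|\big)\lesssim\big(\eps^2\ell\Lambda(s)\big)^{1/2}.
\]
Hence
\[
 \int_I\|v\|_{L^3}^3\le\|v\|_{L^4(I\times\R^2)}^2\sup_I\|v\|\lesssim\big(\eps^2\ell\Lambda(s)\big)^{3/2}.
\]
We cover $[0,s]$ by $O(\eps^{-2})$ such intervals and integrate \eqref{dE1}, obtaining
\[
 \Lambda(s)^2\lesssim\eps^4\ell^6+\eps^2\ell\,\Lambda(s)+\eps\ell^{3/2}\Lambda(s)^{3/2}+\eps^2\int_0^s\Lambda^2 .
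\]
By Young's inequality the two middle terms can be absorbed at the cost of $C\eps^4\ell^6$.
Gr\"onwall's inequality then gives $\Lambda\lesssim\eps^2\ell^3$.

\smallskip
\textbf{Step 4: Conclusion.} Agmon's inequality $\|g\|_{L^\infty}^2\lesssim\|g\|\,\|g\|_{H^2}$ and
\eqref{low} give
\[
 \|(1-\Delta)^{-1}v\|_{W^{1,\infty}}\lesssim\|v\|_{H^{-1}}^{1/2}\|v\|_{H^1}^{1/2}\lesssim\eps^2\ell^2 .
\]
By \eqref{ell}, $(1-\Delta)\phi=iv+O(\eps^2+|\phi|+\eps|\nabla\phi|)$. The kernel of $(1-\Delta)^{-1}$ lies in
$W^{1,1}$, so
\[
 \|\phi\|_{W^{1,\infty}}\lesssim\eps^2\ell^2+\|\phi\|_{L^\infty}.
\]
Averaging over discs of radius $\varrho\le1$ shows that
$\|\phi\|_{L^\infty}\le\varrho\|\nabla\phi\|_{L^\infty}+K/\varrho$. We fix $\varrho$ small and use \eqref{low}.
\end{proof}

\section{Conclusion of the proof}\label{endsec}

\begin{proof}[Proof of Theorem \ref{main}]
The pair $(0,z^0(0))$ is admissible, with $\phi=0$ and $\cN=0$. By Lemma \ref{modul} and the
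implicit function theorem, a unique admissible path starts from it. On its maximal interval
of existence, Propositions \ref{energy} and \ref{point} give
\[
 \cN+\|\phi\|_{L^\infty}\lesssim\eps^2\ell^2\ll\eps^{3/2}.
\]
Thus $u$ stays bounded and extends beyond the endpoint of that interval. The path is
Lipschitz, so it has a limit at the endpoint. The limit pair is admissible, with strict
inequality in \eqref{adm}. Unless the endpoint is $T/\eps^2$, the implicit function theorem
continues the path. So the path is defined on all of $[0,T/\eps^2]$.

Set $u_\eps(x,t)=u(x/\eps,t/\eps^2)$ and $\xi(t)=\eps z(t/\eps^2)$. Then
\[
 |\xi-\xi^0|\le M\lesssim\eps^2\ell,\qquad
 |\dot\xi-\dot\xi^0|\lesssim|\xi-\xi^0|+\eps^{-1}|\beta|\lesssim\eps^2\ell,
\]
which is \eqref{m1}. In the variables $(y,s)$, the remainder of the theorem is
\[
 \phi_\eps=\phi+(e^{-h}-1)\prod_jW_j .
\]
The second term is $O(\eps^2m^{-2})$ and its gradient is $O(\eps^2m^{-2}r^{-1})$. So \eqref{m2}
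follows from Proposition \ref{point}. The integral in \eqref{m3} is invariant under the change
of variables $x=\eps y$, and is at most
\[
 C\|\phi\|_*^2+C\eps^4\int m^{-4}r^{-2}\,dy\lesssim\eps^4\ell^4
\]
by \eqref{low}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJS} F.~Bethuel, R.~L.~Jerrard and D.~Smets, \emph{On the NLS dynamics for
infinite energy vortex configurations on the plane}, Rev. Mat. Iberoam. \textbf{24}
(2008), 671--702.

\bibitem{CEQ} X.~Chen, C.~M.~Elliott and T.~Qi, \emph{Shooting method for vortex
solutions of a complex-valued Ginzburg--Landau equation}, Proc. Roy. Soc. Edinburgh
Sect. A \textbf{124} (1994), 1075--1088.

\bibitem{CP} D.~Chiron and E.~Pacherie, \emph{Coercivity for travelling waves in the
Gross--Pitaevskii equation in $\R^2$ for small speed}, Publ. Mat. \textbf{67} (2023),
277--410.

\bibitem{CJ} J.~E.~Colliander and R.~L.~Jerrard, \emph{Vortex dynamics for the
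Ginzburg--Landau--Schr\"odinger equation}, Int. Math. Res. Not. (1998), no.~7, 333--358.

\bibitem{DFK} M.~del Pino, P.~Felmer and M.~Kowalczyk, \emph{Minimality and
nondegeneracy of degree-one Ginzburg--Landau vortex as a Hardy's type inequality},
Int. Math. Res. Not. (2004), no.~30, 1511--1527.

\bibitem{DJM} M.~del Pino, R.~Juneman and M.~Musso, \emph{Vortex dynamics for the
Gross--Pitaevskii equation}, arXiv:2507.18590.

\bibitem{DJMW} M.~del Pino, R.~Juneman, M.~Musso and J.~Wei, \emph{On the vortex
filament conjecture for the Gross--Pitaevskii equation}, arXiv:2609.13078.

\bibitem{GPS} P.~Gravejat, E.~Pacherie and D.~Smets, \emph{On the stability of the
Ginzburg--Landau vortex}, Proc. Lond. Math. Soc. \textbf{125} (2022), 1015--1065.

\bibitem{GS} S.~Gustafson and I.~M.~Sigal, \emph{Effective dynamics of magnetic
vortices}, Adv. Math. \textbf{199} (2006), 448--498.

\bibitem{HH} R.-M.~Herv\'e and M.~Herv\'e, \emph{\'Etude qualitative des solutions
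r\'eelles d'une \'equation diff\'erentielle li\'ee \`a l'\'equation de Ginzburg--Landau},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{11} (1994), 427--440.

\bibitem{JS08} R.~L.~Jerrard and D.~Spirn, \emph{Refined Jacobian estimates and
Gross--Pitaevsky vortex dynamics}, Arch. Ration. Mech. Anal. \textbf{190} (2008),
425--475.

\bibitem{JS15} R.~L.~Jerrard and D.~Spirn, \emph{Hydrodynamic limit of the
Gross--Pitaevskii equation}, Comm. Partial Differential Equations \textbf{40} (2015),
135--190.

\bibitem{LX} F.-H.~Lin and J.~X.~Xin, \emph{On the incompressible fluid limit and the
vortex motion law of the nonlinear Schr\"odinger equation}, Comm. Math. Phys.
\textbf{200} (1999), 249--274.

\bibitem{Neu} J.~C.~Neu, \emph{Vortices in complex scalar fields}, Phys. D \textbf{43}
(1990), 385--406.

\bibitem{OS} Y.~N.~Ovchinnikov and I.~M.~Sigal, \emph{The Ginzburg--Landau equation III.
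Vortex dynamics}, Nonlinearity \textbf{11} (1998), 1277--1294.

\bibitem{PTV} F.~Planchon, N.~Tzvetkov and N.~Visciglia, \emph{On the growth of Sobolev
norms for NLS on 2- and 3-dimensional manifolds}, Anal. PDE \textbf{10} (2017),
1123--1147.

\bibitem{Str} R.~S.~Strichartz, \emph{Restrictions of Fourier transforms to quadratic
surfaces and decay of solutions of wave equations}, Duke Math. J. \textbf{44} (1977),
705--714.

\bibitem{Wei} M.~I.~Weinstein, \emph{Modulational stability of ground states of
nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. \textbf{16} (1985), 472--491.

\end{thebibliography}

\end{document}
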